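\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Abelian $p$-groups and classes of Ulm type]{The isomorphism problem for Abelian $p$-groups is complete for classes of Ulm type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\begin{abstract}
Ulm's theorem describes a countable Abelian $p$-group by a transfinite sequence of dimensions, and the same sequences occur for every prime. The sequence cannot be read from the group in a Borel way, so it does not follow that the classification problems for different primes are equally hard.

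We show that they are, both for isomorphism and for bi-embeddability. More generally, a class of countable structures has a Turing computable embedding in the Abelian $p$-groups if and only if it has Ulm type, in the sense of Fokina, Knight, Melnikov, Quinn, and Safranski, relative to every oracle. The same condition on a cone of oracles characterizes Borel reducibility. For analytic classes, we show that this condition is strictly stronger than the absence of $E_0$.
\end{abstract}

\maketitle

\section{Introduction}

A structure theorem attaches to each member of a class some simpler object which determines it up to isomorphism. Ulm's theorem does this for countable Abelian $p$-groups. The invariants which occur do not depend on $p$, so one expects $2$-groups and $3$-groups to be equally hard to classify. The obvious argument is to read the invariants from a $2$-group and then build a $3$-group to match. This procedure is not Borel. Reading the invariants may take any countable number of steps, and even the set of reduced groups is complete coanalytic.

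The structures in our classes have universe $\omega$ and a fixed computable relational language, with operations replaced by their graphs. Classes are closed under isomorphism, and need not be definable. When a structure is used as an oracle, we mean its atomic diagram. An \emph{operator} is a Turing operator. The following way of comparing classes is due to Friedman and Stanley \cite{fs}.

\begin{dfn}
A \emph{reduction} of $K$ to $K'$ is a map $\Psi: K \to K'$ such that $\A \simeq \B$ if and only if $\Psi(\A) \simeq \Psi(\B)$. It is \emph{Borel}, or $\Delta^1_1(X)$, if it is the restriction of such a map on $2^\omega$. It is \emph{computable} if it is given by an operator.
\end{dfn}

Computable reductions are the Turing computable embeddings of \cite{cckm, kmv}. Reductions between other equivalence relations are defined in the same way. We write $\Ab_p$ for the class of Abelian $p$-groups and $\Tor$ for the class of torsion Abelian groups. Some known comparisons are collected below.

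\begin{thm} \label{known} Let $p$ and $q$ be distinct primes.
\begin{enumerate}
\item (Friedman -- Stanley \cite{fs}) Isomorphism on $\Ab_p$ is not Borel, but the class of graphs has no Borel reduction to $\Tor$.
\item (Calderoni -- Thomas \cite{ct}) Isomorphism and bi-embeddability on $\Ab_p$ are incomparable under Borel reducibility.
\item (Thomas \cite{thomas}) For $n \geq 3$, the classes of $p$-local and of $q$-local torsion-free Abelian groups of rank $n$ are incomparable under Borel reducibility.
\end{enumerate}
\end{thm}

The last item shows that a change of prime can matter. It does not matter if we look only at indices of computable groups, since isomorphism of computable $p$-groups is complete among $\Sigma^1_1$ equivalence relations on $\omega$ \cite{ffhkmm}. By the first item, however, that completeness does not extend to countable groups in general.

Fokina, Knight, Melnikov, Quinn, and Safranski \cite{fkmqs} isolated an obstruction to reducing a class to $\Ab_p$. We relativize their definition, in the form given in \cite{ht}. Say that $Z$ is \emph{low over} $X$ if $\omega_1^{X \oplus Z} = \omega_1^X$.

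\begin{dfn}
A class has \emph{Ulm type relative to $X$} if any two of its members which are low over $X$ and satisfy the same $X$-computable infinitary sentences are isomorphic.
\end{dfn}

\begin{thm}[Fokina -- Knight -- Melnikov -- Quinn -- Safranski] \label{fk}
The classes $\Ab_p$ and $\Tor$ have Ulm type. So does any class with a computable reduction to a class of Ulm type.
\end{thm}

There is a related notion in descriptive set theory. Let $E_0$ be eventual equality on $2^\omega$. Hjorth and Kechris \cite{hk}, and independently Becker, showed that if $E_0$ is not Borel reducible to isomorphism on a Borel class, then the class has transfinite binary sequences as complete invariants. Their assignment of invariants is definable, but it does not provide a Borel reduction to $\Ab_p$.

We will answer two questions. The first is left open by the work of Calderoni and Thomas, and the second asks for a converse to Theorem \ref{fk}.

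\begin{Q} Does the Borel degree of isomorphism on $\Ab_p$, or of bi-embeddability on $\Ab_p$, depend on $p$? \end{Q}

\begin{Q} Which classes are reducible to $\Ab_p$? \end{Q}

Neither degree depends on $p$, and the reductions can be taken computable (Theorem \ref{biemb} and Corollary \ref{primes}). Even $\Tor$ is computably reducible to $\Ab_p$. In general, a class is computably reducible to $\Ab_p$ exactly when it has Ulm type relative to every oracle, and Borel reducible exactly when it has Ulm type on a cone (Theorem \ref{main}). In the last section we give an analytic class which admits no Borel reduction from $E_0$ and none to $\Ab_p$.

The starting point is Calvert's calculation of the isomorphism problem for groups of bounded length \cite{calvert}. He keeps the Ulm invariants of one parity infinite, and uses those of the other parity to record a hyperarithmetical fact. As in Barker's formulas \cite{barker}, each block of $\omega$ invariants accounts for two quantifiers. We carry out this coding with no bound on the length, using an explicit tree in place of an $\alpha$-system. We then average over the presentations of the input, so that both the length and the recorded facts depend only on its isomorphism type.

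\section{Notation and Terminology for Groups and Trees}

Let $G$ be a countable Abelian $p$-group. Put $G_0 = G$ and $G_{\beta+1} = pG_\beta$, and take intersections at limits. Let $P_\beta = \{x \in G_\beta \mid px = 0\}$. The \emph{Ulm invariant} $u_\beta(G)$ is the dimension of $P_\beta / P_{\beta+1}$ over the field with $p$ elements. The eventual value of $G_\beta$ is a direct sum of copies of $\mathbb{Z}(p^\infty)$, and their number is the \emph{divisible rank} of $G$.

For $k \geq 1$, let $\ell_k(G)$ be the least $\beta$ with $\dim P_\beta < k$, or $\infty$ if there is none. Thus $\ell_k(G) = \infty$ exactly when the divisible rank is at least $k$. We regard $\infty$ as greater than all ordinals, with $\infty + 1 = \omega \cdot \infty = \infty$.

\begin{thm} \label{ulm} Let $G$ and $G'$ be countable Abelian $p$-groups.
\begin{enumerate}
\item (Ulm; see \cite{kaplansky}) They are isomorphic if and only if they have the same Ulm invariants and the same divisible rank.
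\item (Barwise -- Eklof \cite{be}) They are bi-embeddable if and only if $\dim P_\beta(G) = \dim P_\beta(G')$ for all countable $\beta$; that is, if and only if $\ell_k(G) = \ell_k(G')$ for all $k$.
\end{enumerate}
\end{thm}

Trees are countable and rooted. The rank of a node is $\infty$ if an infinite path starts at it. Otherwise it is the least ordinal above the ranks of its children, and every smaller ordinal is the rank of some descendant. In a $Z$-computable tree, every rank other than $\infty$ is below $\omega_1^Z$.

For example, let $T_k(G)$ be the following tree. The children of the root are the independent $k$-tuples from $P_0$, and the children of a tuple $\bar{x}$ are the tuples $\bar{y}$ with $p\bar{y} = \bar{x}$. By induction, $\bar{x}$ has rank at least $\beta$ if and only if all its entries are in $G_\beta$. Hence the root has rank $\ell_k(G)$.

In the other direction, a tree $T$ presents an Abelian $p$-group $G(T)$. The generators are the nodes, the root is $0$, and $px$ is the parent of $x$. Each element has a unique normal form $\sum c_x x$, a finite sum over non-root nodes with $0 < c_x < p$ (see \cite{rogers}). In particular, $G(T)$ is uniformly computable from $T$. We need two cases of the usual calculation of its invariants.

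\begin{lem} \label{treegp} Let $G = G(T)$. Then $G_\beta$ is generated by the nodes of rank at least $\beta$. Moreover:
\begin{enumerate}
\item If infinitely many children of the root have rank $\beta$, then $u_\beta(G) = \omega$.
\item If every non-root node of rank $\beta$ is the only child of a non-root node, then $u_\beta(G) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of nodes of rank at least $\beta$ is closed under parents, so the subgroup it generates consists of the normal forms supported on it. The first assertion follows by induction, since a node has rank at least $\beta + 1$ just when it has a child of rank at least $\beta$. Thus the non-root nodes of rank $\beta$ form a basis of $G_\beta / G_{\beta+1}$.

Multiplication by $p$ induces a map $G_\beta/G_{\beta+1} \to G_{\beta+1}/G_{\beta+2}$. Its kernel is the natural image of $P_\beta / P_{\beta+1}$: if $x \in G_\beta$ and $px = py$ with $y \in G_{\beta+1}$, then $x - y \in P_\beta$. In case 1 the map kills infinitely many basis elements. In case 2 it takes distinct basis elements to distinct basis elements.
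\end{proof}

Let $S_\infty$ be the group of permutations of $\omega$. Its basic open sets are the sets $[t]$ of permutations extending a finite injective sequence $t$. It is computably homeomorphic to Baire space. For $g \in S_\infty$, let $\A^g$ be the structure for which $g : \A^g \to \A$ is an isomorphism, so that $(\A^f)^g = \A^{fg}$.

We use the following results and their relativizations. General references are \cite{akbook, sacks}.

\begin{prop} \label{facts} \mbox{}
\begin{enumerate}
\item (Kleene) For each $\Pi^1_1$ relation $\Theta(Z, n)$ there is an operator which takes every $(Z,n)$ to a linear order, and this order is well-ordered if and only if $\Theta(Z,n)$ holds.
\item (Harrison \cite{harrison}) There is an operator taking every $Z$ to a linear order $H(Z)$ on $\omega$ of type $\omega_1^Z \cdot (1 + \eta)$, where $\eta$ is the type of the rationals.
\item (See \cite{thomason, sacks}) For each $Z$, comeager many $g \in S_\infty$ are low over $Z$.
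\item (See \cite{kechris}) The $\Pi^1_1$ relations and the $\Sigma^1_1$ relations are closed under the quantifiers ``for comeager many $g$'' and ``for nonmeager many $g$.''
\item The relation ``$e$ is an index for an $X$-computable infinitary sentence true in $\A$'' is $\Pi^1_1$ in $(e, X, \A)$.
\item (Vanden Boom \cite{vb}) A class closed under isomorphism is $\Delta^1_1(X)$ if and only if it is axiomatized by an $X$-computable infinitary sentence.
\end{enumerate}
\end{prop}

As in Sami \cite{sami}, we consider the ordinal
\[\mu(\A) = \min \{\omega_1^{\B} \mid \B \simeq \A\}.\]
Applying part 3 to a copy which attains the minimum, we see that $\omega_1^{\A^g} = \mu(\A)$ for comeager many $g$.

\section{Bounds on Reducible Classes}

We first record the necessary condition in the generality we need. The arguments of this section are essentially those of \cite{fkmqs, ht}.

\begin{lem} \label{tor} The class $\Tor$ has Ulm type relative to every $X$. \end{lem}

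\begin{proof}
A torsion group is the direct sum of its primary parts. These are computable from the group and defined by computable infinitary formulas. So it is enough to recover the invariants of a $p$-group $G$, low over $X$, from its $X$-computable infinitary theory.

For $\beta < \omega_1^X$, the statements ``$u_\beta \geq k$'' and ``$\dim P_\beta \geq k$'' are expressed by $X$-computable sentences. If $u_\beta(G) \neq 0$, then $\beta$ is the rank of a node of $T_1(G)$, so $\beta < \omega_1^X$. If the divisible rank is less than $k$, then $T_k(G)$ is well-founded, so $\ell_k(G) < \omega_1^X$. Thus the divisible rank is less than $k$ if and only if $\dim P_\beta < k$ for some $\beta < \omega_1^X$.
\end{proof}

\begin{prop} \label{nec} If $K$ has a $\Delta^1_1(X)$ reduction to $\Tor$, then $K$ has Ulm type relative to $X$. \end{prop}

\begin{proof}
Let $\Psi$ be the reduction. Suppose that $\A, \B \in K$ are low over $X$ and satisfy the same $X$-computable sentences. Since $\Psi(\A)$ is hyperarithmetical in $X \oplus \A$, it is low over $X$, and likewise for $\Psi(\B)$. Given an $X$-computable sentence $\varphi$, consider
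\[\{\mathcal{C} \mid \Psi(\mathcal{C}^g) \models \varphi \mbox{ for comeager many } g\}.\]
This class is closed under isomorphism and $\Delta^1_1(X)$, so it is axiomatized by an $X$-computable sentence. A member $\mathcal{C}$ of $K$ belongs to it just when $\Psi(\mathcal{C}) \models \varphi$. Hence $\Psi(\A)$ and $\Psi(\B)$ agree on $\varphi$. By Lemma \ref{tor} they are isomorphic, and so $\A \simeq \B$.
\end{proof}

\section{Coding in Ulm Sequences}

The following notion describes a transfinite process which uses two quantifiers at each step.

\begin{dfn}
A \emph{network} $N$ consists of a countable set $V$ of vertices, a set $M \subseteq V$ of \emph{marked} vertices, and sets $R(v,n) \subseteq V$ for $v \in V$ and $n \in \omega$. Let $V_0 = V$, let
\[V_{\alpha+1} = \{v \mid \forall n \, \exists w \in R(v,n) \; (w \in V_\alpha)\},\]
and take intersections at limits. These sets decrease. The \emph{rank} $|v|$ is the greatest $\alpha$ with $v \in V_\alpha$, or $\infty$ if there is none. We put
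\[\rho(N) = \{|v| : v \in V\} \setminus \{\infty\}, \qquad m(N) = \{|v| : v \in M\} \setminus \{\infty\}.\]
\end{dfn}

Once $V_\alpha = V_{\alpha+1}$, the sequence is constant. So $\rho(N)$ is an initial segment of the ordinals; that is, it is a countable ordinal. From the definition,
\[|v| = \min_n \, \sup \{|w| + 1 \mid w \in R(v,n)\}.\]
A tree becomes a network with the same ranks if each $R(v,n)$ is the set of children of $v$. As input or output of an operator, a network is given by the characteristic functions of $V$, $M$, and $R$.

The next lemma trades each step of a network for $\omega$ steps of a tree. Constructions of this kind are familiar for sets of a fixed Borel class; see \cite{kls} for a recent one. Here we need one construction for all ordinals, with a bound on the ordinal ranks occurring inside ill-founded trees.

\begin{lem} \label{trees}
There is an operator which, given a network $N$ and a vertex $v$, produces a tree $S(v)$ with the following properties.
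\begin{enumerate}
\item The root has rank $\omega \cdot (|v|+1)$.
\item Every other node has rank $\infty$ or rank below $\omega \cdot \rho(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{state} is a nonempty finite set $F \subseteq V \times \mathbb{Z}$. We think of the second coordinate as a counter. A state $F'$ is a \emph{successor} of $F$ if, for every $(w,k) \in F$,
\begin{enumerate}
\item[(a)] $(w, k+1) \in F'$, and
\item[(b)] for each $n$ with $0 \leq n \leq k$, some vertex of $R(w,n)$ occurs in $F'$.
\end{enumerate}
This relation is decidable from $N$. Let $\rk(F)$ be the rank of the root in the tree of finite chains of successors starting at $F$.

\begin{claim} We have $\rk(F) \geq \omega \cdot \alpha$ if and only if every vertex occurring in $F$ belongs to $V_\alpha$. \end{claim}

\begin{proof}
We use induction on $\alpha$. The zero and limit cases are immediate.

Suppose that all vertices of $F$ are in $V_{\alpha+1}$, and fix $j \geq 1$. We build a chain $F = F_0, \dots, F_j$. To obtain $F_{i+1}$, increase every counter in $F_i$ by one, and meet each demand in (b) by adding a pair $(w', -j)$ with $w' \in V_\alpha$. The added pairs have negative counters throughout the chain. So all demands come from vertices of $F$, and they can be met. Every vertex of $F_j$ is in $V_\alpha$, whence $\rk(F) \geq \omega \cdot \alpha + j$. Since $j$ was arbitrary, $\rk(F) \geq \omega \cdot (\alpha+1)$.

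Conversely, suppose that $\rk(F) \geq \omega \cdot (\alpha + 1)$. Let $(w,k) \in F$ and $n \in \omega$, and choose $j \geq 1$ with $k + j - 1 \geq n$. There is a chain $F = F_0, \dots, F_j$ with $\rk(F_j) \geq \omega \cdot \alpha$. Since $(w, k+j-1) \in F_{j-1}$, some vertex of $R(w,n)$ occurs in $F_j$. By induction it lies in $V_\alpha$. Thus $w \in V_{\alpha+1}$.
\end{proof}

By the claim, if $\alpha$ is the least rank of a vertex in $F$, then $\rk(F)$ is $\omega \cdot \alpha$ plus a finite number. In particular it is $\infty$ or below $\omega \cdot \rho(N)$. Let $T(v)$ be the tree of chains starting at $\{(v,0)\}$. Form $S(v)$ by taking a new root and joining it, for each $j \geq 1$, to the root of a separate copy of $T(v)$ by a path of length $j$. Both properties follow.
\end{proof}

We do not control the finite parts of the ranks inside $S(v)$. Following the idea of \cite{calvert}, we hide them among infinite Ulm invariants of one parity.

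\begin{prop} \label{code}
For each prime $p$ there is an operator taking a network $N$ to an Abelian $p$-group $G[N]$ of infinite divisible rank, with
\[u_\beta(G[N]) = \left\{\begin{array}{ll}
\omega & \mbox{if $\beta$ is odd and $\beta < \omega \cdot \rho(N)$,}\\
\omega & \mbox{if $\beta = \omega \cdot (\alpha+1)$ for some $\alpha \in m(N)$,}\\
0 & \mbox{otherwise.}
\end{array}\right.\]
Consequently, $G[N] \simeq G[N']$ if and only if $\rho(N) = \rho(N')$ and $m(N) = m(N')$.
\end{prop}

\begin{proof}
The ordinal ranks of non-root nodes in the trees $S(v)$ are exactly the ordinals below $\omega \cdot \rho(N)$. Indeed, any such ordinal is below $\omega \cdot (|v|+1)$ for some $v$ with $|v| < \infty$, and then it occurs in $S(v)$.

Form $S'(v)$ by inserting a new node in the middle of every edge of $S(v)$. By induction, an old node of rank $\gamma$ now has rank $2 \cdot \gamma$, and its new parent, if it has one, has rank $2 \cdot \gamma + 1$. Recall that $2 \cdot (\omega \cdot \alpha + j) = \omega \cdot \alpha + 2j$. Thus the roots keep their ranks, and the ordinal ranks of new nodes are exactly the odd ordinals below $\omega \cdot \rho(N)$.

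Let $U$ be the tree in which the subtrees starting at children of the root are infinitely many copies of each of the following:
\begin{enumerate}
\item an infinite path;
\item for each $v \in V$ and each new node $y$ of $S'(v)$, the tree of $y$ and its descendants;
\item for each $v \in M$, the tree $S'(v)$.
\end{enumerate}
Set $G[N] = G(U)$. The paths make the divisible rank infinite. Each $\beta$ in the first two cases of the statement is the rank of infinitely many children of the root, so $u_\beta = \omega$ by Lemma \ref{treegp}. For any other $\beta$, a non-root node of $U$ of rank $\beta$ must be an old node which is not the root of its $S'(v)$. It is then the only child of a new node, so $u_\beta = 0$. The last assertion follows from Ulm's theorem.
\end{proof}

\section{Equivalence for Bi-embeddability}

Lemma \ref{trees} already suffices for bi-embeddability. Let $E_{\omega_1}$ be the relation on linear orders which holds when the two orders are isomorphic or neither is well-ordered.

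\begin{thm} \label{biemb}
For each prime $p$, bi-embeddability on $\Ab_p$ and $E_{\omega_1}$ are computably reducible to each other. Hence the same is true of bi-embeddability on $\Ab_p$ and on $\Ab_q$, for any primes $p$ and $q$.
\end{thm}

\begin{proof}
Given a linear order $L$, take infinitely many copies of the tree of finite descending sequences in $L$, and identify their roots. Let $G$ be the group of the resulting tree. If $L$ is well-ordered of type $\alpha$, then Lemma \ref{treegp} gives $G_\alpha = 0$ and $u_\beta(G) = \omega$ for $\beta < \alpha$. So $\ell_k(G) = \alpha$ for all $k$. If $L$ is not well-ordered, then $\ell_k(G) = \infty$ for all $k$. By Theorem \ref{ulm}, this reduces $E_{\omega_1}$ to bi-embeddability.

For the other direction, let $G \in \Ab_p$. The sequence $\ell_k = \ell_k(G)$ is nonincreasing, so it has an eventual value $\alpha$. If $\alpha < \infty$, then $P_\alpha$ is finite, so $G_\alpha$ is the sum of a finite group and a divisible group. In this case every $\ell_k$ is either $\infty$ or less than $\alpha + \omega$.

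Form a network from the disjoint union of the trees $T_k(G)$, with roots $r_k$, by adding vertices $c_j$, $c$, and $v_k$ as follows:
\[R(c_0, n) = \{r_{n+1}\}, \qquad R(c_{j+1}, n) = \{c_j\}, \qquad R(c,n) = \{c_j \mid j \in \omega\},\]
\[R(v_k, 0) = \{r_k\}, \qquad R(v_k, n+1) = \{c\}.\]
If $\alpha = \infty$, then every $v_k$ has rank $\infty$. Otherwise $|c_j| = \alpha + j + 1$ and $|c| = \alpha + \omega$, so
\[|v_k| = \min(\ell_k, \alpha + \omega) + 1.\]
Let $\theta_k = \omega \cdot (|v_k| + 1)$, the rank of the root of $S(v_k)$. When $\alpha < \infty$, the sequence $(\theta_k)$ is nonincreasing with eventual value $\theta = \omega \cdot (\alpha+2)$, and the sequences $(\theta_k)$ and $(\ell_k)$ determine each other.

Repeat every child of every node of $S(v_k)$ infinitely often, and code the result as a subtree of $\omega^{<\omega}$. Let $L_k$ be the Kleene -- Brouwer order on its non-root nodes. In such a tree, the proper descendants of a node of ordinal rank $\gamma > 0$ have order type $\omega^\gamma$. This follows by induction, since they form a sum of $\omega$ blocks, one for each child, and each type of block occurs infinitely often.

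Now let $L = L_1 + L_2 + \cdots$, which is uniformly computable from $G$. If $\alpha = \infty$, then $L$ is not well-ordered. Otherwise its type is
\[\omega^{\theta_1} + \dots + \omega^{\theta_j} + \omega^{\theta + 1},\]
where $j$ is the number of $k$ with $\theta_k > \theta$. This expression is in Cantor normal form, so the type of $L$ and the sequence $(\theta_k)$ determine each other. By Theorem \ref{ulm}, the map $G \mapsto L$ is a reduction.
\end{proof}

\section{Completeness for Classes of Ulm Type}

Isomorphism is more delicate. The parts of a network which we do not intend to read still affect the length of $G[N]$, and they may depend on the presentation of the input. We remove this dependence by the method of Vaught transforms \cite{vaught}. The point is that a category quantifier can be absorbed into the two quantifiers of a network without changing any ordinal.

\begin{lem} \label{avg}
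Let $\A \mapsto N(\A)$ be an operator taking every structure to a network, with $V$ and $M$ independent of $\A$. There is an operator $\A \mapsto N^*(\A)$ such that for every countable $\alpha$,
\begin{eqnarray*}
\alpha \in \rho(N^*(\A)) & \iff & \alpha \in \rho(N(\A^g)) \mbox{ for nonmeager many } g,\\
\alpha \in m(N^*(\A)) & \iff & \alpha \in m(N(\A^g)) \mbox{ for nonmeager many } g.
\end{eqnarray*}
\end{lem}

\begin{proof}
Write $R^g$ and $V^g_\alpha$ for the sets belonging to $N(\A^g)$. An injective sequence $t$ of length $k$ determines the atomic facts about $0, \dots, k-1$ in $\A^g$, for all $g \in [t]$. Say that $t$ \emph{forces} $w \in R(v,n)$ if the operator confirms this statement within $k$ steps, using only those facts. Forcing is decidable from $\A$. Also, $w \in R^g(v,n)$ if and only if some initial segment of $g$ forces it.

The vertices of $N^*(\A)$ are the pairs $(t,v)$, and such a pair is marked when $v \in M$. We index the sets attached to $(t,v)$ by the pairs $(t', n)$ with $t' \supseteq t$, effectively numbered, and put
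\[R^*((t,v),(t',n)) = \{(t'', w) \mid t'' \supseteq t' \mbox{ and $t''$ forces } w \in R(v,n)\}.\]
We show by induction on countable $\alpha$ that
\[(t,v) \in V^*_\alpha \iff v \in V^g_\alpha \mbox{ for comeager many } g \in [t].\]
All the sets of permutations involved are Borel. The zero case is trivial, and the limit case holds because countable intersections of comeager sets are comeager.

For $\alpha + 1$, the right side says that for every $n$ and every $t' \supseteq t$, the set
\[\bigcup_{w \in V} \{g \mid w \in R^g(v,n) \cap V^g_\alpha\}\]
is nonmeager in $[t']$. This happens if and only if one term of the union is comeager in $[t'']$ for some $t'' \supseteq t'$. By lengthening $t''$, we may require that it force $w \in R(v,n)$. By induction, the condition is then that $R^*((t,v),(t',n))$ meets $V^*_\alpha$, as required.

It follows that if $(t,v)$ has rank $\alpha$, then $v$ has rank $\alpha$ in $N(\A^g)$ for nonmeager many $g$. Conversely, suppose that for nonmeager many $g$ some vertex has rank $\alpha$ in $N(\A^g)$. Then a single vertex $v$ does so for comeager many $g$ in some $[t]$, and $(t,v)$ has rank $\alpha$. The same reasoning applies to marked vertices.
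\end{proof}

\begin{prop} \label{lists}
Suppose an operator takes every structure $\A$ to a sequence of linear orders $(L_i(\A))_{i \in \omega}$. Let $\Sp(\A)$ be the set of ordinals $\alpha$ such that, for nonmeager many $g$, some $L_i(\A^g)$ has type $\alpha$. Then there is an operator $\Phi$ with values in $\Ab_p$ such that
\[\Phi(\A) \simeq \Phi(\B) \iff \mu(\A) = \mu(\B) \mbox{ and } \Sp(\A) = \Sp(\B).\]
In particular, $\A \simeq \B$ implies $\Phi(\A) \simeq \Phi(\B)$.
\end{prop}

\begin{proof}
Add the Harrison order $H(\A)$ to the sequence. This does not change $\Sp(\A)$. Let $N(\A)$ have marked vertices $v_i$ and unmarked vertices $(i,a)$, for $i, a \in \omega$, with
\[R(v_i, n) = \{(i,a) \mid a \in L_i(\A)\}, \qquad R((i,a),n) = \{(i,a') \mid a' < a \mbox{ in } L_i(\A)\}.\]
The second set is empty if $a \notin L_i(\A)$. Then $m(N(\A))$ is the set of types of the well-ordered $L_i(\A)$. Every ordinal rank is the type of an $\A$-computable well-order, and $H(\A)$ supplies all such types. So $\rho(N(\A)) = \omega_1^{\A}$.

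By Lemma \ref{avg}, we have $\rho(N^*(\A)) = \mu(\A)$ and $m(N^*(\A)) = \Sp(\A)$. Put $\Phi(\A) = G[N^*(\A)]$ and apply Proposition \ref{code}. Finally, $\Sp(\A)$ is an isomorphism invariant because translations of $S_\infty$ preserve category.
\end{proof}

It remains to choose orders which carry enough information. We will record the $X$-computable theory of $\A$, where $X$ is a generic copy of the Harrison order. The device of passing to a generic oracle over which two given sets are both low appears in \cite{montalban}.

\begin{thm} \label{univ}
For each prime $p$ there is an operator $\Phi$, taking every structure in the given language to a member of $\Ab_p$, with the following properties.
\begin{enumerate}
\item If $\A \simeq \B$, then $\Phi(\A) \simeq \Phi(\B)$.
\item If $\Phi(\A) \simeq \Phi(\B)$, then there is a set $X$ such that $\A$ and $\B$ have copies low over $X$ and satisfy the same $X$-computable infinitary sentences.
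\end{enumerate}
\end{thm}

\begin{proof}
We need three preparations. First, code a finite sequence of ordinals by
\[\langle \beta_0, \dots, \beta_k \rangle = \omega^{\gamma_k} + \dots + \omega^{\gamma_0}, \quad \mbox{where } \gamma_0 = \beta_0 \mbox{ and } \gamma_{j+1} = \gamma_j + 1 + \beta_{j+1}.\]
The $\gamma_j$ increase strictly, so the code determines the sequence, by Cantor normal form and left cancellation. The same expression defines a computable operation on linear orders. Here $\omega^L$ consists of the finitely supported functions from $L$ to $\omega$, compared at their greatest difference. The result is well-ordered if and only if all the arguments are.

Second, we describe tuples in a Harrison order by ordinals. A \emph{pattern} is a number $n$ coding a length $k$, a subset $E$ of $\{1, \dots, k\}$, and a permutation of $\{1, \dots, k\}$. Given linear orders $H, I_1, \dots, I_k$, let $J_j = H + I_j$ for $j \in E$, and $J_j = I_j$ otherwise. Let $C_n(H; I_1, \dots, I_k)$ be the order
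\[J_1 + 1 + J_2 + 1 + \dots + J_k + 1 + H,\]
together with the tuple of the $k$ displayed points, listed according to the permutation.

Suppose that $H$ has type $\lambda \cdot (1+\eta)$, where $\lambda = \omega_1^Z$ for some $Z$. Every nonempty final segment of $\lambda$ has type $\lambda$. So the part of $H$ above a point is isomorphic to $H$, while the part below a point, or strictly between two points, has type $\beta$ or $H + \beta$ for some $\beta < \lambda$. Thus every finite injective sequence $s$ from $H$ has a \emph{description}: a pattern $n$ and ordinals $\bar{\beta}$ below $\lambda$ such that $(H,s) \simeq C_n(H; \bar{\beta})$.

Third, for a linear order $C$ on $\omega$, let
\[Y_e(\A, C) = \{h \in S_\infty \mid e \mbox{ indexes a $C^h$-computable sentence true in } \A\}.\]
Let $\Theta(\A, C, s, e)$ say that $Y_e(\A,C)$ is nonmeager in $[s]$. This depends only on $e$ and the isomorphism types of $\A$ and $(C,s)$. Indeed, if $f : (C,s) \to (C',s')$ is an isomorphism, then $C^h = (C')^{fh}$, and $h \mapsto fh$ is a homeomorphism from $[s]$ to $[s']$. By parts 4 and 5 of Proposition \ref{facts}, the relation $\Theta$ is $\Pi^1_1$. So we can uniformly compute a linear order $D(\A,C,s,e)$ which is well-ordered just when $\Theta(\A,C,s,e)$ holds.

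We now define the sequence of orders attached to $\A$. It has one entry for each pattern $n$, of length $k$ say, each $e \in \omega$, and each $a_1, \dots, a_k \in H(\A)$. Let $I_j$ be the part of $H(\A)$ below $a_j$, and compute a copy $(C,s)$ of $C_n(H(\A); I_1, \dots, I_k)$ with universe $\omega$. The entry is
\[\langle n, e, I_1, \dots, I_k, D(\A, C, s, e) \rangle,\]
where $n$ and $e$ are read as finite orders. Let $\Phi$ be the operator given by Proposition \ref{lists}. It has property 1.

\begin{claim}
Let $\lambda = \mu(\A)$, let $H$ be an order on $\omega$ of type $\lambda \cdot (1+\eta)$, and let $s$ be a finite injective sequence from $H$ with description $(n, \bar{\beta})$. Then $\Theta(\A, H, s, e)$ holds if and only if $\langle n, e, \bar{\beta}, \delta \rangle \in \Sp(\A)$ for some $\delta$.
\end{claim}

\begin{proof}
For comeager many $g$ we have $\omega_1^{\A^g} = \lambda$, and so $H(\A^g) \simeq H$. Fix such a $g$. An entry for $\A^g$ can have a type of the form $\langle n, e, \bar{\beta}, \delta\rangle$ only if it is the entry for $n$, $e$, and the points $a_j$ at positions $\beta_j$. The order with distinguished tuple used in that entry is isomorphic to $(H,s)$. Hence the entry is well-ordered if and only if $\Theta(\A,H,s,e)$ holds. This proves the implication from right to left.

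If $\Theta(\A,H,s,e)$ holds, then for each such $g$ the entry has type $\langle n, e, \bar{\beta}, \delta \rangle$ for some $\delta < \lambda$. Since $\lambda$ is countable, one value of $\delta$ occurs for nonmeager many $g$.
\end{proof}

Suppose that $\Phi(\A) \simeq \Phi(\B)$. Then $\Sp(\A) = \Sp(\B)$, and $\mu(\A)$ and $\mu(\B)$ have a common value $\lambda$. Passing to copies, we may assume that $\omega_1^{\A} = \omega_1^{\B} = \lambda$. Let $H = H(\A)$, and fix an isomorphism $f : H \to H(\B)$.

By the claim, $Y_e(\A,H)$ and $Y_e(\B,H)$ are nonmeager in the same basic open sets. They are coanalytic, and so have the Baire property. Therefore their symmetric difference is meager. Using part 3 of Proposition \ref{facts}, choose $h$ outside these symmetric differences for all $e$, such that $h$ is low over $\A$ and $fh$ is low over $\B$. Put
\[X = H^h = H(\B)^{fh}.\]
Then $\A$ and $\B$ satisfy the same $X$-computable sentences. The set $X$ is computable from $\A \oplus h$ and from $\B \oplus fh$, so $\omega_1^{X \oplus \A}$ and $\omega_1^{X \oplus \B}$ are at most $\lambda$. On the other hand, every ordinal below $\lambda$ is the type of the part of the order $X$ below some point, so $\omega_1^X \geq \lambda$. Thus $\A$ and $\B$ are low over $X$.
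\end{proof}

\begin{thm} \label{main}
Let $K$ be any class of structures and $p$ any prime. The following are equivalent.
\begin{enumerate}
\item $K$ has a computable reduction to $\Ab_p$.
\item $K$ has a $\Delta^1_1$ reduction to $\Tor$.
\item $K$ has Ulm type relative to every $X$.
\end{enumerate}
Further, $K$ has a Borel reduction to $\Ab_p$ if and only if there is a set $r$ such that $K$ has Ulm type relative to every $X \geq_T r$.
\end{thm}

\begin{proof}
The domain of an operator is arithmetical, so 1 implies 2. Proposition \ref{nec} shows that 2 implies 3. If 3 holds, then the operator of Theorem \ref{univ} is a reduction of $K$ to $\Ab_p$.

A Borel reduction is $\Delta^1_1(r)$ for some $r$, and then Proposition \ref{nec} applies to every $X \geq_T r$. For the converse, relativize this section to $r$. That is, use $H(r \oplus \A)$ for $H(\A)$, use $\omega_1^{r \oplus \B}$ in the definition of $\mu$, and use $(r \oplus C^h)$-computable sentences in the definition of $Y_e$. We obtain an $r$-computable operator for which the set in Theorem \ref{univ} is $X = r \oplus H^h$. Since $X \geq_T r$, this operator is a reduction.
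\end{proof}

Combining this with Lemma \ref{tor} gives the following.

\begin{cor} \label{primes}
For all primes $p$ and $q$, the classes $\Ab_p$, $\Ab_q$, and $\Tor$ are computably reducible to one another. In particular, they are Borel bireducible.
\end{cor}

Note that the reduction does not copy the Ulm sequence of its input. Its values always have infinite divisible rank.

\section{A Class Which is Not of Ulm Type}

In view of the theorem of Hjorth and Kechris, one might hope to replace the Borel condition in Theorem \ref{main} by the absence of $E_0$. For analytic classes this is not possible. The example rests on the following classical results, where $r \subseteq \omega$ and $\lambda = \omega_1^r$.

\begin{prop} \label{meta} \mbox{}
\begin{enumerate}
\item (Spector -- Gandy; see \cite{sacks}) A subset of $\omega$ is $\Pi^1_1(r)$ if and only if it is $\Sigma_1$ over $L_\lambda[r]$.
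\item (Gandy; see \cite{gao}) The reals low over $r$ form a $\Sigma^1_1(r)$ set which meets every nonempty $\Sigma^1_1(r)$ set. The topology generated by the $\Sigma^1_1(r)$ sets satisfies the Baire category theorem.
\item (Sacks \cite[Chapter VI]{sacks}, relativized) There is a set $S \subseteq \lambda$ which is $\Sigma_1$ but not $\Delta_1$ over $L_\lambda[r]$, and is regular and hyperregular; that is, $(L_\lambda[r], \in, S)$ is admissible.
\item (H.\ Friedman \cite{friedman}; see \cite{barwise}) Let $\mathbb{A}$ be a countable admissible set of height $\lambda$, possibly with extra predicates. Let $\Gamma$ be a set of infinitary sentences of $\mathbb{A}$ which is $\Sigma_1$ over $\mathbb{A}$ and includes $\mathrm{KP}$. If $\Gamma$ has a model whose ordinals have an initial segment of type $\lambda$, then it has a model whose well-founded part is an admissible set of height exactly $\lambda$.
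\end{enumerate}
\end{prop}

\begin{thm}
There is a $\Sigma^1_1$ class $K$ such that $E_0$ has no Borel reduction to isomorphism on $K$, and $K$ has no Borel reduction to $\Tor$.
\end{thm}

\begin{proof}
Given $r$, let $\lambda = \omega_1^r$, and let $W$ be the maximal well-ordered initial segment of $H(r)$. It is $\Pi^1_1(r)$, uniformly in $r$. We identify $W$ with $\lambda$; the identification is $\Sigma_1$ over $L_\lambda[r]$. Call $Y \cap W$ the \emph{trace} of a set $Y \subseteq \omega$.

Make $H(r)$ a network by letting $R(a,n)$ be the set of predecessors of $a$, and mark the members of $Y$. Proposition \ref{code} gives a group $G(r,Y)$ whose isomorphism type, for fixed $r$, determines and is determined by the trace of $Y$.

For $e \in \omega$ and a sequence $\bar{Y} = (Y_i)_{i \in \omega}$, let $\A(r,e,\bar{Y})$ be the disjoint union of infinitely many copies of each $G(r,Y_i)$. We include the equivalence relation of lying in the same copy, and unary predicates, each empty or full, which record $r$ and $e$. This structure is computable from $r \oplus \bar{Y}$. A complete invariant for it consists of $r$, $e$, and the set of traces of the $Y_i$.

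We will restrict the traces, using a form of Dekker's true stages. By Proposition \ref{facts}, there are uniformly $r$-computable orders $Q_{e,a}$ such that the $\Pi^1_1(r)$ subsets of $W$ are exactly the sets
\[S = \{a \in W \mid Q_{e,a} \mbox{ is well-ordered}\}, \qquad e \in \omega.\]
Fix $e$. For $t \leq \lambda$, let $S_t$ be the set of $a < t$ for which $Q_{e,a}$ is well-ordered of type less than $t$. These sets increase, they are continuous at limits, and $S_\lambda = S$. For $t < \lambda$ and $y \leq \lambda$, put
\[f(t) = \min \big( (S_{t+1} \setminus S_t) \cup \{t\} \big), \qquad c_y = \{s < y \mid f(t) \geq f(s) \mbox{ whenever } s < t < y\}.\]
A set $c \subseteq \lambda$ is one of the $c_y$, for $y \leq \lambda$, if and only if
\[c \cap (s+1) = c_{s+1} \mbox{ for all } s \in c. \tag{$*$}\]
Indeed, if $s \in c_y$ and $s' \in c_{s+1}$, then $f(s') \leq f(s) \leq f(t)$ for $s < t < y$, so $s' \in c_y$. The other inclusion is immediate, and so $c_y$ satisfies $(*)$. Conversely, $(*)$ gives $c = c_y$ for $y = \sup \{s+1 \mid s \in c\}$.

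Let $\mathcal{D}(r,e)$ be the set of $\bar{Y}$ such that the trace of every $Y_i$ satisfies $(*)$, and every $c_y$ with $y < \lambda$ is the trace of some $Y_i$. For $y \in W$, the set $c_y$ is uniformly $\Delta^1_1(r)$. All quantifiers over $W$ in the definition are universal, so $\mathcal{D}(r,e)$ is $\Sigma^1_1(r)$, uniformly in $r$ and $e$. It is clearly nonempty. Let $K$ consist of all copies of the structures $\A(r,e,\bar{Y})$ with $\bar{Y} \in \mathcal{D}(r,e)$. Then $K$ is $\Sigma^1_1$.

For each $(r,e)$ there are at most two isomorphism types in $K$, according to whether $c_\lambda$ occurs as a trace. Given a Borel reduction from $E_0$, the pair $(r,e)$ would be an $E_0$-invariant Borel function, and hence constant on a comeager set. That set would meet at most two $E_0$-classes. Since these classes are countable, there is no such reduction.

By Proposition \ref{nec}, it remains to show that $K$ does not have Ulm type relative to any $r$. Fix $r$, choose $e$ so that $S$ is as in part 3 of Proposition \ref{meta}, and write $b = c_\lambda$.

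\begin{claim} The set $b$ is not $\Pi^1_1(r)$, but it is the trace of a set low over $r$. \end{claim}

\begin{proof}
Let $\mathbb{A} = (L_\lambda[r], \in, S)$. From the definition of $f$,
\[s \in b \iff S \cap f(s) = S_s \cap f(s).\]
So $b$ is $\Delta_1$ over $\mathbb{A}$. Given $x < \lambda$, admissibility provides $t_0$ with $x < t_0 < \lambda$ and $S \cap x \subseteq S_{t_0}$. Choose $s \geq t_0$ with $f(s)$ as small as possible. Then $s \in b$ and $f(s) \geq x$. It follows that
\[W \setminus S = \{a \mid \exists s \in b \; (a < f(s) \mbox{ and } a \notin S_s)\}.\]
If $b$ were $\Pi^1_1(r)$, this set would be too, and $S$ would be $\Delta_1$ over $L_\lambda[r]$.

Now let $\Gamma$ consist of $\mathrm{KP}$ and sentences saying that $\omega$ exists and is standard, that a constant names $r$, that a constant $Y$ names a subset of $\omega$, that $a \in Y$ for each $a \in b$, and that $a \notin Y$ for each $a \in W \setminus b$. This theory is $\Sigma_1$ over $\mathbb{A}$, and the hereditarily countable sets give a model of it. By part 4 of Proposition \ref{meta}, some $Y$ with trace $b$ lies, together with $r$, in an admissible set of height $\lambda$. This $Y$ is low over $r$.
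\end{proof}

\begin{claim} Every nonempty $\Sigma^1_1(r)$ set of sequences has a member $\bar{Y}$, low over $r$, in which no $Y_i$ has trace $b$. \end{claim}

\begin{proof}
By part 2 of Proposition \ref{meta}, it suffices to show that for each $i$, the set of $\bar{Y}$ in which $Y_i$ has trace $b$ is nowhere dense in the topology described there. Let $\mathcal{E}$ be a nonempty $\Sigma^1_1(r)$ set. If $Y_i$ had trace $b$ for every $\bar{Y} \in \mathcal{E}$, then
\[b = \{a \in W \mid \forall \bar{Y} \in \mathcal{E} \; (a \in Y_i)\}\]
would be $\Pi^1_1(r)$. So for some $a \in W$, there are members of $\mathcal{E}$ in which $Y_i$ disagrees with $b$ at $a$. These form a nonempty $\Sigma^1_1(r)$ subset of $\mathcal{E}$, as required.
\end{proof}

The second claim gives a structure $\A_0 = \A(r,e,\bar{Y})$ in $K$, low over $r$, in which $b$ is not a trace. By the first claim, take $Y$ low over $r$ with trace $b$. The set of $\bar{Y} \in \mathcal{D}(r,e)$ with $Y_0 = Y$ is nonempty and $\Sigma^1_1(r \oplus Y)$, so it has a member low over $r \oplus Y$. This gives $\A_1 \in K$, low over $r$, in which $b$ is a trace. Thus $\A_0 \not\simeq \A_1$.

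Suppose that an $r$-computable sentence $\varphi$ were true in $\A_1$ and false in $\A_0$. Then $\{\bar{Y} \in \mathcal{D}(r,e) \mid \A(r,e,\bar{Y}) \models \varphi\}$ would be a nonempty $\Sigma^1_1(r)$ set in all of whose members $b$ is a trace. This contradicts the second claim. So $\A_0$ and $\A_1$ satisfy the same $r$-computable sentences, and $K$ does not have Ulm type relative to $r$.
\end{proof}

We do not know whether there is such an example which is axiomatized by a single sentence of $L_{\omega_1 \omega}$.

\end{document}
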